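\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\OL}{\mathrm{OL}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title{The density of surface states need not be a measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the density of surface states of an ergodic Schr\"odinger operator need not be a signed measure. In every dimension, on the lattice and in the continuum, there are arbitrarily small mixing potentials for which it is unbounded on every H\"older class $C^\alpha$, $\alpha<1$. On the lattice the exponent $1$ is sharp. For a lattice surface potential with no bulk potential, the density of surface states is bounded on the Dini class.
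\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The effect of a localized defect on the energy levels of a crystal is recorded by the functional $f\mapsto\trace(f(H)-f(H_0))$, which goes back to Lifshits \cite{L} and Krein \cite{Kr}. If the defect fills a hyperplane, the trace has to be taken per unit area. Englisch, Kirsch, Schr\"oder and Simon \cite{EKSS1}, \cite{EKSS2} did this for the interface between two ergodic media. They proved that the resulting functional $\nu$, the \emph{density of surface states}, exists for $f\in C^3_c(\R)$. Thus $\nu$ is a distribution of order at most $3$. Unlike the bulk density of states, it has no definite sign, and so it is not automatically a measure.

Later work dealt mostly with a random potential placed on a surface in otherwise empty space. We call this the case of a \emph{free bulk}. Chahrour \cite{C} lowered the order of $\nu$ on the lattice. Kostrykin and Schrader \cite{KS1}, \cite{KS2} then obtained the formula
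\begin{equation}\label{tf}
\nu(f)=-\int_\R f'(\lambda)N_s(\lambda)\,d\lambda,
\end{equation}
where $N_s$ is locally integrable, and bounded in the lattice case. They asked whether $N_s$ has locally bounded variation.

The survey of Kirsch and Metzger \cite[\S\,2.5]{KM} treats interfaces and surface potentials together, with an ergodic bulk potential, and points out that these results leave open whether $\nu$ is a measure. Outside the bulk spectrum $\nu$ is positive, and hence a measure. Its behavior at spectral edges is studied in \cite{KK} and \cite{KW}.

For general ergodic media this leads to two questions.

\medskip

(a) \emph{Must the density of surface states be a signed measure?}

(b) \emph{If not, how smooth must $f$ be for $\nu(f)$ to be controlled?}

\medskip

The main result, proved in \S\,\ref{main}, answers (a) in the negative. The examples exist on $\Z^d$ and $\R^d$ for every $d\ge1$. The bulk potential is mixing and takes only the values $0$ and $-\e$, with $\e>0$ arbitrary. The surface is either an interface with empty space or an i.i.d.\ potential on two layers. In these examples $\nu$ is not even bounded on $C^\alpha$ for any $\alpha<1$.

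In \S\,\ref{upper} we show that on the lattice $\nu$ is always bounded on the operator Lipschitz class, and so on $C^\alpha$ for every $\alpha>1$. Hence the critical H\"older exponent in (b) is exactly $1$ there.

The bulk potential in our examples is neither zero nor i.i.d., and \emph{we do not settle the question of \cite{KS2} for a free bulk}. In \S\,\ref{free} we come within one logarithm of a positive answer for the lattice model of \cite{KS2}. In every codimension, and for every bounded stationary surface potential,
$$
\int_\R|N_s(\lambda+h)-N_s(\lambda)|\,d\lambda\le Ch\log\frac1h,\qquad 0<h\le\frac12 .
$$

The examples start from a classical observation of Tamm: cutting a one-dimensional crystal can create states in its gaps. In \S\,\ref{rods} we build periodic media in any dimension in which a random cut creates many such states per unit area. A category argument then passes to a single mixing potential. Definitions and a locality estimate are collected in \S\,\ref{defs}.

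\section{The density of surface states and locality}\label{defs}

We work either on $\Z^d$, with $-\Delta u(x)=\sum_{|x'-x|=1}(u(x)-u(x'))$, or on $\R^d$. Points are written as $x=(x_1,y)$. A \emph{potential} is a bounded real function on $\Z^d$. In the continuum it is extended as a constant to each cube $x+[0,1)^d$. Let $\chi_x$ be the indicator of this cube, or of the site $x$. For $f\in C_c^\infty(\R)$ put
$$
H_U=-\Delta+U,\qquad t_U(x)=\trace\big(\chi_xf(H_U)\chi_x\big),\qquad x\in\Z^d .
$$
The following estimate is standard.

\begin{lem}\label{loc}
Suppose that $|U|,|U'|\le M$ and that $U=U'$ within distance $r$ of $x$. Then for every $N$,
$$
|t_U(x)|\le C,\qquad |t_U(x)-t_{U'}(x)|\le C(1+r)^{-N},
$$
where $C$ depends only on $f,M,N,d$. On the lattice the same holds for the restrictions of the operators to cubes, provided the two matrices agree within distance $r$ of $x$.
\end{lem}

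\begin{proof}
On the lattice, polynomials of degree at most $r$ give the same diagonal entry for both operators. Such polynomials approximate $f$ on the spectra with error $O(r^{-N})$.

In the continuum, write $f(H_U)=\int a(s)\cos(s\sqrt{H_U+M})\,ds$ with a Schwartz function $a$. Finite propagation speed gives $\|(f(H_U)-f(H_{U'}))\chi_x\|=O(r^{-N})$. Also $\|f(H_U)\chi_x\|_{\bS_1}\le C$, see \cite[\S\,B.9]{S}. Write $f=f_1f$ with $f_1\in C_c^\infty$, and apply these two bounds to $f$ and to $f_1$.
\end{proof}

Let $V^-,V^+,V^s$ be uniformly bounded random potentials, jointly stationary under translations in $y$. Assume that $V^s$ is supported in finitely many layers $x_1=\mathrm{const}$. Put
$$
U=V^-\mathbf 1_{\{x_1<0\}}+V^+\mathbf 1_{\{x_1\ge0\}}+V^s .
$$
The \emph{density of surface states} is
\begin{equation}\label{nu}
\nu(f)=\sum_{n<0}\E\big(t_U(n,0)-t_{V^-}(n,0)\big)+\sum_{n\ge0}\E\big(t_U(n,0)-t_{V^+}(n,0)\big).
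\end{equation}
By Lemma \ref{loc}, the terms decay faster than any power of $|n|$, uniformly in the potentials. For ergodic potentials, $\nu(f)$ is therefore also the almost sure limit of the corresponding traces over large cubes, divided by the area of the cross section.

Fix $\e>0$, and let $V$ be a $\Z^d$-stationary field with values in $\{0,-\e\}$ and law $\mu$. We consider two models.

\medskip

(I) \emph{An interface:} $V^+=V$ and $V^-=V^s=0$.

(S) \emph{A surface potential:} $V^+=V^-=V$, while $V^s(x_1,y)=q_y$ for $x_1\in\{-2,-1\}$ and $V^s=0$ elsewhere. The $q_y$ are i.i.d.\ and independent of $V$. Their law is any fixed law on $[\e,2\e]$.

\medskip

In either model we write $\nu_\mu$ for $\nu$. By Lemma \ref{loc}, $\nu_\mu(f)$ is the $\mu$-integral of a continuous function on the compact space $\{0,-\e\}^{\Z^d}$. Hence $\mu\mapsto\nu_\mu(f)$ is \emph{affine and weakly continuous}.

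\section{Periodic arrays of rods}\label{rods}

\begin{thm}\label{per}
There are a compact interval $K\subset[-\e,0)$ and constants $c_0,C>0$ with the following property. For every large integer $p$ there are a stationary law $\mu_p$, uniform on the translates of a periodic potential, and a function $f_p\in C_c^\infty(\R)$ such that
$$
\supp f_p\subset K,\qquad 0\le f_p\le1,\qquad |f_p'|\le Cp,
$$
and, in both models,
$$
\nu_{\mu_p}(f_p)\ge c_0\,p\,(\log p)^{1-d}.
$$
\end{thm}

The periodic potential will consist of parallel rods of length $p$ at mutual distance of order $\log p$. We need two lemmas, the first of which concerns the cross section.

Let $d\ge2$ and $W=-\e\mathbf 1_{[0,a)^{d-1}}$. Choose the integer $a$ so large that $-\Delta_y+W$ has negative spectrum. Its lowest eigenvalue $E_*$ is simple, and the normalized eigenfunction $\varphi$ decays exponentially. Let $E_*+2g\le0$ be the bottom of the spectrum on $\varphi^\perp$, so that $g>0$. For an integer $\ell>a$ and a finite set $F\subset\Z^{d-1}$ put
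$$
W_F=\sum_{j\in F}W(\cdot-\ell j),\qquad h_F=-\Delta_y+W_F .
$$
If $d=1$, we set $h_F=W_F=W=E_*=-\e$, $g=\e/2$ and $|F|=1$.

\begin{lem}\label{wells}
There are $c,C>0$ such that for all large $\ell$ and all $F$, the operator $h_F$ has exactly $|F|$ eigenvalues within $Ce^{-c\ell}$ of $E_*$. The rest of its spectrum lies in $[E_*+g,\infty)$.
\end{lem}

\begin{proof}
Let $d\ge2$. Cut off $\varphi(\cdot-\ell j)$ smoothly at distance $\ell/4$ from the $j$th well. The resulting functions have disjoint supports, and so do their images under $h_F-E_*$. On their span,
$$
\|(h_F-E_*)\psi\|\le Ce^{-c\ell}\|\psi\|.
$$
Thus the spectral subspace for the interval in question has dimension at least $|F|$.

Next take a partition of unity $\theta_\infty^2+\sum_{j\in F}\theta_j^2=1$ at scale $\ell$. Here $\theta_j$ is supported near the $j$th well, and $\theta_\infty$ vanishes on all the wells. The IMS localization formula gives
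$$
h_F\ge E_*+2g-C\ell^{-2}-2g\sum_{j\in F}\langle\,\cdot\,,\theta_j\varphi_j\rangle\,\theta_j\varphi_j,\qquad \varphi_j=\varphi(\cdot-\ell j).
$$
For large $\ell$, the spectral subspace below $E_*+g$ therefore has dimension at most $|F|$.
\end{proof}

From now on $\ell=\lceil C_1\log p\rceil$, with $C_1$ so large that $Ce^{-c\ell}\le\delta:=p^{-2}$. Let $\Pi$ be the spectral projection of $h_F$ for the $|F|$ eigenvalues near $E_*$.

We call $U$ a \emph{chain} with lengths $c_1,\dots,c_s\le p$ if there are intervals $I_1,\dots,I_s$, consisting of $c_1,\dots,c_s$ consecutive layers and separated by at least two layers, such that
$$
U(x_1,y)=W_F(y)\quad\text{for }x_1\in\bigcup I_i,\qquad U\ge0\quad\text{elsewhere}.
$$
Let $N_U(E)$ be the number of eigenvalues of $H_U$ less than $E<0$. Put $e(k)=2-2\cos k$ on the lattice and $e(k)=k^2$ in the continuum, and set
$$
E(t)=E_*+e(\pi t/p).
$$

\begin{lem}\label{count}
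There is $\kappa\in(0,10^{-3}]$ with the following property. Let $p$ be large, $J=\lfloor\kappa p\rfloor$ and $J\le t\le2J+1$. Then $E(t)\le E_*+g/2$, and for every chain $U$,
\begin{equation}\label{br}
\sum_i\Big\lfloor\frac{c_it}p-\frac1{100}\Big\rfloor\le\frac{N_U(E(t))}{|F|}\le\sum_i\Big\lfloor\frac{c_it}p+\frac1{100}\Big\rfloor .
\end{equation}
\end{lem}

\begin{proof}
Let $E=E_*+\lambda$ with $\delta<\lambda\le\min(g/2,1)$. Denote by $k(\cdot)$ the inverse of $e$ on $[0,\pi]$.

For the lower bound, use the trial functions $v(x_1)\psi(y)$, where $\psi\in\operatorname{Ran}\Pi$ and $v$ is a Dirichlet eigenfunction of some $I_i$. The $j$th Dirichlet eigenvalue of $I_i$ is at most $e(\pi j/c_i)$. Therefore
\begin{equation}\label{lo}
N_U(E)\ge|F|\sum_i\#\{j\ge1:\ j<c_i\,k(\lambda-\delta)/\pi\}.
\end{equation}

For the upper bound, note that
$$
-\Delta_y+U-E\ge
\begin{cases}-(\lambda+\delta)\Pi,&x_1\in\bigcup I_i,\\ g\Pi,&\text{otherwise}.\end{cases}
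$$
Hence $N_U(E)$ is at most $|F|$ times the number of negative squares of the one-dimensional form
$$
Q(v)=\|v'\|^2-(\lambda+\delta)\|v\|^2_{\bigcup I_i}+g\|v\|^2_{(\bigcup I_i)^c}.
$$
On the lattice, $v'$ denotes the difference of neighboring values.

Each end of each $I_i$ has an adjacent layer of its own. This layer contributes at least $\beta|v(\mathrm{end})|^2$ to $Q$. Here $\beta=g/(1+g)$ on the lattice and $\beta=\sqrt g\tanh\sqrt g$ in the continuum. Fix an integer $b\ge1/\beta$. Let $v_i$ be the restriction of $v$ to $I_i$, continued linearly to zero over a length $b$ on each side. Each continuation has kinetic energy $|v(\mathrm{end})|^2/b$, and so
$$
Q(v)\ge\sum_i\big(\|v_i'\|^2-(\lambda+\delta)\|v_i\|^2\big).
$$
The function $v_i$ vanishes at the ends of an interval of length at most $c_i+2b$. The min--max principle now gives
\begin{equation}\label{up}
N_U(E)\le|F|\sum_i\big\lfloor(c_i+2b)\,k(\lambda+\delta)/\pi\big\rfloor .
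\end{equation}

Choose $\kappa\le1/(1000b)$ with $e(3\pi\kappa)\le g/2$, and take $\lambda=e(\pi t/p)$. Then $\lambda$ is bounded away from $0$, and so $k(\lambda\pm\delta)=\pi t/p+O(p^{-2})$. Moreover, $2bt/p\le5b\kappa\le1/200$ for large $p$. Thus \eqref{lo} and \eqref{up} imply \eqref{br}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{per}]
Put
$$
P(x_1,y)=\begin{cases}\sum_{j\in\Z^{d-1}}W(y-\ell j),&x_1\bmod(p+2)\in\{0,\dots,p-1\},\\0,&\text{otherwise},\end{cases}
$$
and let $\mu_p$ be the uniform distribution on the translates of $P$.

Fix $\phi\in C_c^\infty((\frac14,\frac34))$ with $0\le\phi\le1$ and $\phi=1$ on $[\frac13,\frac23]$. Define $f=f_p$ by
$$
f(E(t))=\sum_{m=J}^{2J}\phi(t-m),\qquad J\le t\le2J+1,
$$
and by $f=0$ elsewhere. Then $0\le f\le1$ and $\supp f\subset K:=[E_*,E_*+g/2]$. Since $e'$ is bounded below on the relevant interval, $|f'|\le Cp$.

\emph{Step 1: the bulk terms vanish.} Suppose that all lengths of a chain $U$ equal $p$. By \eqref{br}, $N_U(E(t))$ is constant for $m+\frac14\le t\le m+\frac34$. Hence $f(H_U)=0$.

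Let $V$ be a translate of $P$. Choose a box $B_M$ that differs from $[-M,M]^d$ by a bounded amount in each direction and cuts no rod. Then $V_M=V\mathbf 1_{B_M}$ is such a chain. By Lemma \ref{loc}, $t_V(x)=\lim_M t_{V_M}(x)=0$. Also $t_0(x)=0$, since $K\subset(-\infty,0)$. Thus
\begin{equation}\label{pos}
\nu_{\mu_p}(f)=\sum_{n\in\Z}\E\,t_U(n,0),\qquad t_U\ge0 .
\end{equation}

\emph{Step 2: a cut at a given place.} Let $c$ be an integer with $p/4\le c\le p/2$. We condition on the event that the rods meeting the layer $x_1=0$ have exactly $c$ layers in $\{x_1\ge0\}$. This event has probability $1/(p+2)$. Write $\E_c$ for the conditional expectation.

Let $U_M$ be obtained from $V_M$ as $U$ is from $V$. It is a chain. All its lengths equal $p$, except for one length $c$ in model (I), and two lengths $c$ and $p-c-2\ge p/4$ in model (S). Put
$$
D_m(c)=\Big\lfloor\frac{c(m+2/3)}p-\frac1{100}\Big\rfloor-\Big\lfloor\frac{c(m+1/3)}p+\frac1{100}\Big\rfloor .
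$$
This number is nonnegative for every length that is at least $p/4$, and $D_m(p)=0$. Applying \eqref{br} at $t=m+\frac13$ and $t=m+\frac23$, we get
\begin{equation}\label{tr}
\trace f(H_{U_M})\ge|F|\sum_{m=J}^{2J}D_m(c).
\end{equation}

For fixed $p$, Lemma \ref{loc} gives three estimates, uniform in $M$:
\begin{gather*}
t_{U_M}(x)=O\big((1+|x_1|)^{-N}\big),\qquad t_{U_M}(x)=O\big((1+\dist(x,B_M))^{-N}\big),\\
t_{U_M}(x)-t_U(x)=O\big((1+\dist(x,B_M^{\,c}))^{-N}\big).
\end{gather*}
For the first, compare $U_M$ with $V_M$ or with $0$. For the second, compare it with the nonnegative potential $V^s$. It follows that
$$
(2M)^{1-d}\,\E_c\trace f(H_{U_M})\longrightarrow\sum_n\E_c\,t_U(n,0).
$$
Since $(2M)^{1-d}|F|\to\ell^{1-d}$, we obtain from \eqref{pos} and \eqref{tr}
\begin{equation}\label{sum}
\nu_{\mu_p}(f)\ge\frac{\ell^{1-d}}{p+2}\sum_{m=J}^{2J}\ \sum_{p/4\le c\le p/2}D_m(c).
\end{equation}

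\emph{Step 3: averaging over the cut.} The number $D_m(c)$ counts the integers in an interval of length at least $\frac1{12}-\frac1{50}>\frac1{16}$. The left endpoint of this interval is
$$
a_c=\frac{c(m+1/3)}p+\frac1{100}.
$$
So $D_m(c)\ge1$ whenever the fractional part of $a_c$ is at least $15/16$.

As $c$ runs from $p/4$ to $p/2$, the point $a_c$ advances in equal steps $\sigma\le3\kappa\le0.003$. It covers a distance of at least $J/4-1$, which tends to infinity with $p$. During each full turn modulo $1$, the proportion of favorable $c$ is at least $(\frac1{16}-\sigma)/(1+\sigma)>\frac1{20}$. Hence the inner sum in \eqref{sum} is at least $p/100$ for large $p$. Since $J+1\ge\kappa p$ and $\ell=O(\log p)$, the theorem follows.
\end{proof}

\section{The density of surface states and H\"older classes}\label{main}

Let $\omega$ be a modulus of continuity, that is, a continuous increasing concave function on $[0,\infty)$ with $\omega(0)=0$. Put
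\begin{gather*}
\|f\|_\omega=\|f\|_\infty+\sup_{s\ne t}\frac{|f(s)-f(t)|}{\omega(|s-t|)},\\
\|\nu\|_\omega^*=\sup\{|\nu(f)|:\ f\in C_c^\infty,\ \supp f\subset K,\ \|f\|_\omega\le1\},
\end{gather*}
where $K$ is the interval in Theorem \ref{per}. We can now prove the main result.

\begin{thm}\label{mainthm}
Let $d\ge1$ and $\e>0$, and suppose that
\begin{equation}\label{om}
\limsup_{t\to0}\frac{\omega(t)}{t\,(\log(1/t))^{d-1}}=\infty .
\end{equation}
Then, on $\Z^d$ as well as on $\R^d$, there is a stationary potential $V$ with values in $\{0,-\e\}$ such that $\|\nu\|_\omega^*=\infty$ in both models {\rm(I)} and {\rm(S)}. The potential $V$ is a translation equivariant function of an i.i.d.\ field. In particular, it is mixing.
\end{thm}

The proof uses Baire's theorem, and it shows that such potentials are generic.

\begin{proof}
By concavity,
$$
\min(1,ps)\le\frac{\omega(s)}{\omega(1/p)},\qquad s>0 .
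$$
Thus the functions in Theorem \ref{per} satisfy $\|f_p\|_\omega\le C/\omega(1/p)$. By \eqref{om}, in either model,
\begin{equation}\label{unb}
\sup_p\|\nu_{\mu_p}\|_\omega^*\ge c\,\sup_p\frac{p\,\omega(1/p)}{(\log p)^{d-1}}=\infty .
\end{equation}

Let $\xi=(\xi^{(i)}_x)_{i\ge1,\,x\in\Z^d}$ be independent variables, uniform on $[0,1]$. Let $T_x$ be the shifts. Events modulo null sets form a complete metric space $\mathcal A$, with distance $\mathbb P(A\triangle A')$. For $A\in\mathcal A$ put
$$
V_A(x)=-\e\mathbf 1_A(T_x\xi),
$$
and let $\mu_A$ be the law of $V_A$. The map $A\mapsto\mu_A$ is weakly continuous. So, in each model, the sets
$$
\mathcal A_L=\{A:\ \|\nu_{\mu_A}\|_\omega^*\le L\},\qquad L=1,2,\dots,
$$
are closed. By Baire's theorem it suffices to show that they have empty interior.

Suppose that $\mathcal A_L$ contains a closed ball of radius $\theta\in(0,1)$ with center $A$. After shrinking the ball, we may assume that $A$ depends only on the variables $\xi^{(i)}$ with $i\le i_0$, since such events are dense. Fix $p$.

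For an integer $r$, let $\gamma_r(x)$ be the point of $x+[-r,r]^d$ at which $\xi^{(i_0+1)}$ is smallest. For fixed $x$ and $x'$,
\begin{equation}\label{cell}
\mathbb P\big(\gamma_r(x)\ne\gamma_r(x')\big)\to0\qquad\text{as }r\to\infty .
\end{equation}
Use $\xi^{(i_0+2)}_z$ to choose at each site $z$ a uniformly distributed translate $P_z$ of $P$. Put
$$
V_r(x)=\begin{cases}P_{\gamma_r(x)}\big(x-\gamma_r(x)\big),&\xi^{(i_0+3)}_{\gamma_r(x)}<\theta,\\[1mm] V_A(x),&\text{otherwise}.\end{cases}
$$
This rule commutes with translations. Hence $V_r=V_{A_r}$ for an event $A_r$, and $\mathbb P(A_r\triangle A)\le\theta$. Thus $A_r\in\mathcal A_L$.

By \eqref{cell} and independence, $\mu_{A_r}$ converges weakly to $(1-\theta)\mu_A+\theta\mu_p$. Since $\nu_\mu(f)$ is affine and weakly continuous in $\mu$,
$$
\|(1-\theta)\nu_{\mu_A}+\theta\nu_{\mu_p}\|_\omega^*\le L .
$$
Consequently $\|\nu_{\mu_p}\|_\omega^*\le2L/\theta$ for all large $p$. This contradicts \eqref{unb}.
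\end{proof}

Taking $\omega(t)=t(\log(1/t))^d$ near $0$, we obtain the answer to question (a).

\begin{cor}\label{cor}
For every $d\ge1$ and $\e>0$ there is a mixing potential with values in $\{0,-\e\}$ for which, in both models, the density of surface states is not a signed measure. Moreover, it is unbounded in the $C^\alpha$ norm on test functions supported in $K$, for every $\alpha<1$.
\end{cor}

\section{Operator Lipschitz functions and the critical exponent}\label{upper}

The operator Lipschitz seminorm $\|f\|_{\OL}$ is the least constant $C$ such that $\|f(A)-f(B)\|\le C\|A-B\|$ for all bounded self-adjoint operators $A$ and $B$. We use two known facts. First, for Hermitian matrices,
\begin{equation}\label{s1}
\|f(A)-f(B)\|_{\bS_1}\le\|f\|_{\OL}\|A-B\|_{\bS_1},
\end{equation}
see \cite[Ch.~III]{AP}. Second, $\|f\|_{\OL}\le C\|f\|_{B^1_{\infty,1}}$ by a theorem of Peller \cite{P}. In particular, $\|f\|_{\OL}\le C_\alpha\|f\|_{C^\alpha}$ for $1<\alpha<2$.

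\begin{thm}\label{ol}
On $\Z^d$, for arbitrary $V^-,V^+,V^s$ as in \S\,\ref{defs},
$$
|\nu(f)|\le\Big(6+\sum_n\E|V^s(n,0)|\Big)\|f\|_{\OL},\qquad f\in C_c^\infty(\R).
$$
If $V^+=V^-$ and $V^s$ occupies $s$ layers, then also $|\nu(f)|\le s\|f'\|_{L^1}$.
\end{thm}

The second assertion follows by the rank argument of \cite{KS2}.

\begin{proof}
Restrict $H_U$ and $H_{V^\pm}$ to a large cube centered at the origin, and call the resulting matrices $H$ and $H^\pm$. Let $S$ be the number of sites in the cross section. Let $\chi_+$ and $\chi_-$ be the indicators of $\{x_1\ge0\}$ and $\{x_1<0\}$. By Lemma \ref{loc}, $\nu(f)$ is the limit of $S^{-1}\E X$, where
$$
X=\trace\big(f(H)-\chi_+f(H^+)-\chi_-f(H^-)\big).
$$

Let $T$ consist of the matrix entries that join the layers $-1$ and $0$. Then $\|T\|_{\bS_1}=2S$. The matrix $H^\circ=H-T-V^s$ commutes with $\chi_\pm$, and it coincides with $H^\pm-T$ on the range of $\chi_\pm$. Therefore
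$$
X=\trace\big(f(H)-f(H^\circ)\big)+\sum_\pm\trace\Big(\chi_\pm\big(f(H^\pm-T)-f(H^\pm)\big)\Big).
$$
Applying \eqref{s1} to the three terms proves the first inequality.

If $V^+=V^-$, then $X=\trace(f(H)-f(H^+))$. The difference $H-H^+$ has rank at most $sS$, so the two counting functions differ by at most $sS$. Hence $|X|\le sS\|f'\|_{L^1}$.
\end{proof}

Together with Corollary \ref{cor}, this shows that the critical H\"older exponent on the lattice is $1$. In the lattice model (S), formula \eqref{tf} holds with $|N_s|\le2$, and yet $N_s$ can have infinite variation. For $d=1$, condition \eqref{om} is exact in this model: if it fails, then $\|\nu\|_\omega^*<\infty$ for every $V$.

\section{The case of a free bulk}\label{free}

We turn to the lattice model of \cite{KS2}. Let $d_1,n\ge1$. Let $H=H_0+V$ act on $\ell^2(\Z^{d_1}\times\Z^n)$, where $H_0=-\Delta$ and $V$ is a bounded stationary potential supported on $\Z^{d_1}\times\{0\}$. In this case
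$$
\nu(f)=\sum_{v\in\Z^n}\E\,\big\langle(f(H)-f(H_0))\delta_{(0,v)},\delta_{(0,v)}\big\rangle .
$$
Put $\omega_f(t)=\sup_{|s-s'|\le t}|f(s)-f(s')|$.

\begin{thm}\label{dini}
There is a constant $C$, depending only on $n$, such that
\begin{equation}\label{di}
|\nu(f)|\le C\Big(\|f\|_\infty+\int_0^1\frac{\omega_f(t)}t\,dt\Big),\qquad f\in C_c^\infty(\R).
\end{equation}
\end{thm}

Let $G_0(z)=\int\rho(\lambda)(\lambda-z)^{-1}d\lambda$ be the diagonal Green function of $-\Delta$ on $\Z^n$, and put $w=-1/G_0$. Both functions map the upper half-plane into itself. The density $\rho$ is an $n$-fold convolution of arcsine densities. In particular, it is bounded below on compact subsets of $(0,4n)$.

The \emph{thresholds} are the points $\tau=0,4,\dots,4n$. By a theorem of Ito and Jensen \cite[Theorem 2.1]{IJ}, for $|\zeta|<4$ and $\im\zeta>0$,
\begin{equation}\label{ij}
G_0(\tau+\zeta)=a_\tau(\zeta)+b_\tau(\zeta)\,\zeta^{n/2-1}\times\begin{cases}1,&n\text{ odd},\\\log\zeta,&n\text{ even},\end{cases}
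\end{equation}
where $a_\tau$ and $b_\tau$ are analytic and $b_0(0)\ne0$. For small $\lambda>0$, the density $\rho(\lambda)$ is $\lambda^{n/2-1}$ times a positive analytic function.

\begin{lem}\label{one}
Let $m(z)=\int(\lambda-z)^{-1}d\sigma(\lambda)$, where $\sigma$ is a probability measure. Suppose that $|m|\le1/\im w$ in the upper half-plane. Then the distribution
$$
\Lambda_m(f)=\lim_{\eta\downarrow0}\frac1\pi\int f(\lambda)\im(w'm)(\lambda+i\eta)\,d\lambda
$$
satisfies \eqref{di}, with a constant depending only on $n$.
\end{lem}

\begin{proof}
The Schwarz--Pick inequality gives $|w'|\le\im w/\im z$, and so $|w'm|\le1/\im z$. Hence the limit exists. Let $f$ be supported in an interval of length $\delta$. Apply Green's formula to $(f(\lambda)+i\eta f'(\lambda))\theta(\eta/\delta)$, where $\theta$ is a fixed cutoff function. This gives
\begin{equation}\label{sm}
|\Lambda_m(f)|\le C\big(\|f\|_\infty+\delta\|f'\|_\infty+\delta^2\|f''\|_\infty\big).
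\end{equation}

Away from the thresholds, $w$ continues analytically across the real axis. Outside $[0,4n]$ it is real, and $\Lambda_m=w'\sigma$. Inside, $\im w>0$, so $m$ is locally bounded and
$$
\Lambda_m=(\re w')\,\sigma+\pi^{-1}(\im w')(\re m)\,d\lambda .
$$
Thus, off the thresholds, $\Lambda_m$ is a measure, and
\begin{equation}\label{var}
|\Lambda_m|\le|w'|\,\sigma+\frac{|\im w'|}{\pi\im w}\mathbf 1_{(0,4n)}\,d\lambda .
\end{equation}
Since $w'\to1$ at infinity, its mass outside a fixed neighborhood of the thresholds is bounded. We claim that, for small $\delta$,
\begin{equation}\label{shell}
|\Lambda_m|\big(\{\lambda:\ \delta\le|\lambda-\tau|\le2\delta\}\big)\le C .
\end{equation}

If $0<\tau<4n$, the density of $|\Lambda_m|$ on this set is at most $|w'|/\im w=|G_0'|/(\pi\rho)$. This is $O(1/\delta)$ by \eqref{ij}, and \eqref{shell} follows.

By symmetry, it remains to treat $\tau=0$. For $\delta\le|\lambda|\le2\delta$, formula \eqref{ij} gives
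\begin{equation}\label{comp}
|G_0(\lambda)|\asymp|G_0(i\delta)|,\qquad |G_0'(\lambda)|\le C\delta^{-1}\im G_0(i\delta).
\end{equation}
Indeed, $|G_0|$ has order $\delta^{-1/2}$, $\log(1/\delta)$ or $1$ for $n=1$, $n=2$ or $n\ge3$ respectively. Also, $|G_0'(\lambda)|$ is bounded above, and
$$
\delta^{-1}\im G_0(i\delta)=\int\frac{\rho(s)\,ds}{s^2+\delta^2}
$$
is bounded below, by constant multiples of $\delta^{n/2-2}$, $\log(1/\delta)$ or $1$ for $n\le3$, $n=4$ or $n\ge5$ respectively.

By \eqref{comp}, $|w'(\lambda)|\le C\delta^{-1}\im w(i\delta)$. On the other hand,
$$
\sigma([-2\delta,2\delta])\le5\delta\im m(i\delta)\le\frac{5\delta}{\im w(i\delta)}.
$$
This controls the first term in \eqref{var}. For the second term, use $\im w=\pi\rho/|G_0|^2$ to get
$$
\frac{|\im w'|}{\im w}\le\frac{|\rho'|}\rho+2\frac{|G_0'|}{|G_0|}\le\frac C\delta .
$$
This proves \eqref{shell}.

Finally, let $\theta\in C_c^\infty((-1,1))$ equal $1$ near $0$, and write
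$$
f=\sum_\tau f(\tau)\theta(\cdot-\tau)+f_0 .
$$
By \eqref{sm}, the sum contributes at most $C\|f\|_\infty$. Since $f_0(\tau)=0$, the same estimate gives
$$
\Lambda_m\big(f_0\,\theta((\cdot-\tau)/\delta)\big)\to0\qquad\text{as }\delta\to0 .
$$
Therefore $\Lambda_m(f_0)$ is the integral of $f_0$ over the complement of the thresholds. By \eqref{shell}, its modulus is at most $C\|f\|_\infty+C\sum_{j\ge1}\omega_f(2^{-j})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dini}]
Let $A=-\Delta$ on $\Z^{d_1}$, with symbol $a(k)$. Let $\Gamma$ be the operator of restriction to the surface. For $\im z>0$ put $R=(H-z)^{-1}$, $R_0=(H_0-z)^{-1}$ and $G=\Gamma R\Gamma^*$. Since $\Gamma R_0\Gamma^*=G_0(z-A)$, we have
$$
G=\big(V-w(z-A)\big)^{-1},\qquad \im G=G^*\big(\im w(z-A)\big)G .
$$
By stationarity, $\E G$ is a convolution operator. Its symbol $m_k(z)$ is continuous in $k$ by the Combes--Thomas estimate. Jensen's inequality gives
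$$
\im\E G\ge(\E G)^*\big(\im w(z-A)\big)(\E G),
$$
that is,
$$
\im m_k(z)\ge\im w(z-a(k))\,|m_k(z)|^2 .
$$
Also, $m_k$ is analytic and $m_k(z)\sim-1/z$ at infinity. So $\widetilde m_k(\zeta)=m_k(\zeta+a(k))$ satisfies the hypotheses of Lemma \ref{one}. The function $G_0$ satisfies them too.

Next, $R-R_0=-R_0\Gamma^*T\Gamma R_0$ with $T=V-VGV$. Restricting this identity to the surface, we find that $\E T$ has the symbol
$$
\frac{G_0(\zeta)-m_k(z)}{G_0(\zeta)^2},\qquad \zeta=z-a(k).
$$
Summing the diagonal entries over $v\in\Z^n$ produces the factor $G_0'(\zeta)$. As $w'=G_0'/G_0^2$, we get
$$
\sum_v\E\,\big\langle(R-R_0)\delta_{(0,v)},\delta_{(0,v)}\big\rangle=\int w'(\zeta)\big(\widetilde m_k(\zeta)-G_0(\zeta)\big)\,dk,
$$
where $dk$ is the normalized measure on the torus. The series on the left converges absolutely, with the bound $\|T\|(\im z)^{-2}$. The Helffer--Sj\"ostrand formula therefore gives
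$$
\nu(f)=\int\big(\Lambda_{\widetilde m_k}-\Lambda_{G_0}\big)\big(f(\cdot+a(k))\big)\,dk .
$$
The right-hand side of \eqref{di} is invariant under translations of $f$, so Lemma \ref{one} completes the proof.
\end{proof}

\begin{cor}
For the function $N_s$ in \eqref{tf},
$$
\|N_s(\cdot+h)-N_s\|_{L^1}\le Ch\log(1/h),\qquad 0<h\le1/2 .
$$
\end{cor}

\begin{proof}
Let $\psi\in C_c^\infty(\R)$ with $|\psi|\le1$, and put $f(\lambda)=\int_{\lambda-h}^\lambda\psi$. Then $\|f\|_\infty\le h$ and $\omega_f(t)\le2\min(t,h)$. By \eqref{tf},
$$
\nu(f)=\int\psi(\lambda)\big(N_s(\lambda+h)-N_s(\lambda)\big)\,d\lambda .
$$
It remains to apply \eqref{di}.
\end{proof}

Bounded variation of $N_s$ would be the same estimate without the logarithm. We do not know whether the logarithm can be removed.

\begin{thebibliography}{EKSS2}

\bibitem[AP]{AP} A.B. Aleksandrov and V.V. Peller, \emph{Operator Lipschitz functions}, Russian Math. Surveys \textbf{71} (2016), 605--702.

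\bibitem[C]{C} A. Chahrour, \emph{Densit\'e int\'egr\'ee d'\'etats surfaciques et fonction g\'en\'eralis\'ee de d\'eplacement spectral pour un op\'erateur de Schr\"odinger surfacique ergodique}, Helv. Phys. Acta \textbf{72} (1999), 93--122.

\bibitem[EKSS1]{EKSS1} H. Englisch, W. Kirsch, M. Schr\"oder and B. Simon, \emph{Density of surface states in discrete models}, Phys. Rev. Lett. \textbf{61} (1988), 1261--1262.

\bibitem[EKSS2]{EKSS2} H. Englisch, W. Kirsch, M. Schr\"oder and B. Simon, \emph{Random Hamiltonians ergodic in all but one direction}, Comm. Math. Phys. \textbf{128} (1990), 613--625.

\bibitem[IJ]{IJ} K. Ito and A. Jensen, \emph{Branching form of the resolvent at thresholds for multi-dimensional discrete Laplacians}, J. Funct. Anal. \textbf{277} (2019), 965--993; arXiv:1608.03779.

\bibitem[KK]{KK} W. Kirsch and F. Klopp, \emph{The band-edge behavior of the density of surfacic states}, Math. Phys. Anal. Geom. \textbf{8} (2005), 315--360.

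\bibitem[KM]{KM} W. Kirsch and B. Metzger, \emph{The integrated density of states for random Schr\"odinger operators}, Proc. Sympos. Pure Math. \textbf{76}, Part 2 (2007), 649--696; arXiv:math-ph/0608066.

\bibitem[KW]{KW} W. Kirsch and S. Warzel, \emph{Anderson localization and Lifshits tails for random surface potentials}, J. Funct. Anal. \textbf{230} (2006), 222--250.

\bibitem[KS1]{KS1} V. Kostrykin and R. Schrader, \emph{The density of states and the spectral shift density of random Schr\"odinger operators}, Rev. Math. Phys. \textbf{12} (2000), 807--847.

\bibitem[KS2]{KS2} V. Kostrykin and R. Schrader, \emph{Regularity of the surface density of states}, J. Funct. Anal. \textbf{187} (2001), 227--246; arXiv:math-ph/0011019.

\bibitem[Kr]{Kr} M.G. Krein, \emph{On the trace formula in perturbation theory}, Mat. Sbornik \textbf{33} (1953), 597--626.

\bibitem[L]{L} I.M. Lifshits, \emph{On a problem of perturbation theory connected with quantum statistics}, Uspekhi Mat. Nauk \textbf{7} (1952), no.~1, 171--180.

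\bibitem[P]{P} V.V. Peller, \emph{Hankel operators in the perturbation theory of unbounded self-adjoint operators}, Lecture Notes in Pure and Appl. Math. \textbf{122}, Dekker, New York, 1990, 529--544.

\bibitem[S]{S} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc. \textbf{7} (1982), 447--526.

\end{thebibliography}

\end{document}
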